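\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[all]{xy}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathscr A}
\newcommand{\E}{\mathscr E}
\newcommand{\K}{\mathscr K}
\renewcommand{\L}{\mathscr L}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Catcc}{\mathbf{Cat}_{\mathbf{cc}}}
\newcommand{\EM}{\mathsf{EM}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cts}{\mathrm{Cts}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\dm}{_{\mathrm{dm}}}
\newcommand{\kto}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Split forks and the weak Eilenberg-Moore completion]{Split forks,
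monadicity, and the weak Eilenberg-Moore completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the universal property of the 2-category of demimonads, due to
B\"ohm, Lack and Street, from Beck's monadicity theorem, the Yoneda lemma, and
the fact that a retract of a split fork is split.
\end{abstract}
\maketitle

The forgetful functor from a category of algebras can be recognized in two
ways. It is a universal arrow, which makes it a limit in a 2-category. It is
also a right adjoint which behaves well on certain coequalizers, as in Beck's
theorem. The first point of view is the basis of the formal theory of monads
\cite{ftm}. It led Lack and Street \cite{ftm2} to the 2-category $\EM(\K)$,
obtained from a 2-category $\K$ by freely adjoining Eilenberg-Moore objects.

The theory of weak Hopf algebras calls for morphisms of monads which need not
respect the units. B\"ohm \cite{Bohm} organized these into a larger 2-category
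$\EM^w(\K)$, and B\"ohm, Lack and Street \cite{BLS} found its universal
property. If idempotent 2-cells split in $\K$, then $\EM^w(\K)$ is the free
completion of $\K$ under bicategorical Eilenberg-Moore objects, among
2-categories in which idempotent 2-cells split. For arbitrary $\K$ the same
role is played by a 2-category $\EM\dm(\K)$ whose objects are {\em
demimonads}. These results and their duals are Theorems 5.2, 5.4, 5.5 and
Corollary 5.3 of \cite{BLS}.

The original proof, which is the only one known to us, takes the first point
of view. It begins with a bicategorical version of Kelly's theorem on free
cocompletions \cite{Kelly}, which rests on the cocompleteness of a presheaf
2-category and on the calculus of weighted bicolimits. This gives the
completion as a possibly transfinite closure of the representables. A
characterization of Kleisli objects then shows that the closure stops after one
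step, and finally its cells are computed. General theorems on free
cocompletions of enriched bicategories were later given by Garner and Shulman
\cite{GS}; see also \cite[Theorem~5.4.2]{GJ} for the completion of a
bicategory with local reflexive coequalizers.

Here we take the second point of view, and need no bicategorical colimits and
no closure process. Each demimonad $X=(A,t)$ has a forgetful 1-cell $u$ to $A$,
and every 1-cell from $X$ to an object of $\K$ is a retract of one which
factors through $u$. So a fork which is split by $u$ is split by all such
1-cells. We use this to verify Beck's conditions twice. The first time shows
that $\EM\dm(\K)$ has all Eilenberg-Moore objects, and the second shows that
the canonical extension of a category-valued pseudofunctor on $\K$ preserves
them. The rest is the Yoneda lemma.

Several ingredients have antecedents. The retract property is the counterpart
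of the quasi-surjectivity in \cite[Lemma~5.1]{BLS}, and the calculation in
Proposition~\ref{prop:basic}(b) is of the same kind as the description of
demiactions in \cite[Section~2.2]{BLS}. The composite monad in
Section~\ref{sect:EM} corresponds to the weak wreath product of \cite{Bohm};
for its description by a composite adjunction compare \cite{Garner}. The
extension in Section~\ref{sect:free} is given by the usual formula for a right
Kan extension \cite{Kelly}, whose dual appears in the appendix of \cite{BLS}.
We need it only for category-valued pseudofunctors, where it is simply a
hom-category.

Section~\ref{sect:prelim} collects the standard facts which we use. In
Section~\ref{sect:demi} we recall $\EM\dm(\K)$ and read off three of its
properties. The two applications of Beck's theorem follow in
Sections~\ref{sect:EM} and~\ref{sect:free}, leading to Theorem~\ref{thm:main}
and its corollaries. No result of \cite{BLS} is assumed. From \cite{Bohm} we
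take only the fact that $\EM^w(\K)$ is a 2-category.

\section{Retracts and monadicity}\label{sect:prelim}

We denote horizontal composition by juxtaposition and vertical composition by a
dot. We write $\Hom(\A,\L)$ for the 2-category of pseudofunctors, pseudonatural
transformations and modifications, and choose a universe in which the given
2-categories $\K$ and $\L$ are small.

The {\em Yoneda lemma} always means the bicategorical one \cite{fib}: for a
pseudofunctor $M:\A\to\Cat$, evaluation at the identity is an equivalence
$\Hom(\A,\Cat)(\A(A,-),M)\simeq MA$, pseudonatural in $A$ and $M$. In
particular $M$ is equivalent to a 2-functor, and the Yoneda embedding is an
equivalence on hom-categories.

\subsection{Cauchy completion}\label{sect:Q}
A category is {\em Cauchy complete} if its idempotents split. Such categories
form a full sub-2-category $\Catcc$ of $\Cat$, closed under taking categories
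of algebras for monads. The Cauchy completion $QC$ of a category $C$ has as
objects the pairs $(x,e)$ with $e$ an idempotent on $x$. Its morphisms
$(x,e)\to(y,d)$ are the $\rho:x\to y$ with $d\rho=\rho=\rho e$. Thus $(x,e)$ is
a retract of $(x,1)$.

For Cauchy complete $D$, restriction along $C\to QC$ is an equivalence
$\Cat(QC,D)\simeq\Cat(C,D)$. Hence for $V:\K\to\Cat$ and $M:\K\to\Catcc$,
restriction is an equivalence
\begin{equation}\label{eq:Q}
\Hom(\K,\Cat)(QV,M)\simeq\Hom(\K,\Cat)(V,M).
\end{equation}
Indeed the components of a pseudonatural transformation extend up to
isomorphism, after which its constraints, and likewise the components of a
modification, extend uniquely and satisfy the same equations.

A 2-category is {\em locally Cauchy complete} if its hom-categories are Cauchy
complete. Applying $Q$ to the hom-categories of any 2-category $\K$ gives such
a 2-category $Q_*\K$. If $\K$ was already locally Cauchy complete, then
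$\K\to Q_*\K$ is a biequivalence.

\subsection{Split forks}
A {\em fork} consists of a pair $d_0,d_1:x\to y$ and a map $c:y\to z$ with
$cd_0=cd_1$. It is {\em split} if there are $a:z\to y$ and $b:y\to x$ with
$$ca=1,\qquad d_0b=1,\qquad d_1b=ac.$$
Split forks are coequalizers, and all functors preserve them. A pair is {\em
split} if it belongs to a split fork, and then each of its coequalizers is a
split fork. Retracts of forks and of pairs are taken in the respective diagram
categories. The following elementary fact is presumably well known.

\begin{lemma}\label{lem:retract}
A retract of a split fork is split. In a Cauchy complete category, a retract
of a split pair is split.
\end{lemma}

\begin{proof}
Let $i$ and $p$, with $pi=1$, exhibit $(d_0,d_1,c)$ as a retract of a fork
$(d_0',d_1',c')$ split by $a$ and $b$. Then $pai$ and $pbi$ split the retract,
since
$$cpai=pc'ai=1,\qquad d_0pbi=pd_0'bi=1,\qquad d_1pbi=pac'i=paic.$$
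If $i$ and $p$ are given only on the pairs, then $ip$ induces an idempotent on
the codomain of $c'$. Split it as $jk$ with $kj=1$, and put $c=kc'i$. Then
$cd_0=cd_1$, $jc=c'i$ and $cp=kc'$, so we are in the previous case.
\end{proof}

A functor is {\em monadic} if it has a left adjoint and the comparison functor
to the category of algebras is an equivalence. {\em Beck's theorem}
\cite[Theorem~4.4.4]{Borceux} states that a right adjoint $U$ is monadic if and
only if it reflects isomorphisms and every pair whose image under $U$ is split
has a coequalizer preserved by $U$. It follows that a fork is a coequalizer
whenever its image under a monadic functor is split.

We also need \cite[Proposition~4.3.2]{Borceux}: if a pair of morphisms of
algebras for a monad $T$ has a coequalizer in the base category, preserved by
$T$ and $T^2$, then this lifts to a coequalizer of algebras.

\subsection{Eilenberg-Moore objects}
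Let $t$ be a monad on an object $A$ of a 2-category $\L$. An {\em EM-object}
for $t$ is a 1-cell $u:Z\to A$ with an action $\kappa:tu\to u$ such that, for
each $Y$, the functor
$$\L(Y,Z)\to\L(Y,A)^{\L(Y,t)},\qquad h\mapsto(uh,\kappa h)$$
is an equivalence. Thus our EM-objects are the bicategorical ones, and are
unique up to equivalence. In $\Cat$ or $\Catcc$ the condition says that the
induced functor $Z\to A^t$ is an equivalence. The {\em demi-EM-objects} of
\cite{BLS} are the EM-objects in $Q_*\L$, so for locally Cauchy complete $\L$
the two notions agree.

Call a pseudofunctor {\em continuous} if it preserves EM-objects, and write
$\Cts(\A,\L)$ for the full sub-2-category of $\Hom(\A,\L)$ on these. By
definition, $G$ is continuous just when each $\L(Y,G-)$ is.

The adjunction between $\L(Y,A)$ and its category of algebras is 2-natural in
$Y$. By the Yoneda lemma, therefore, $u$ has a left adjoint $\ell$, with counit
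$\varepsilon$ say, and there is an isomorphism of monads $u\ell\cong t$ under
which $u\varepsilon$ corresponds to $\kappa$. Pseudofunctors preserve
adjunctions, so $G:\L\to\Cat$ preserves the EM-object $(u,\kappa)$ if and only
if $Gu$ is monadic.

\section{The 2-category of demimonads}\label{sect:demi}

Fix a 2-category $\K$. A {\em demimonad} $X=(A,t)$ in $\K$ is a monad in
$Q_*\K$. It consists of a 1-cell $t:A\to A$, an idempotent $\bar t:t\to t$, an
associative $\mu:tt\to t$, and $\eta:1\to t$, such that
$$\bar t.\mu=\mu=\mu.\bar t\,\bar t,\qquad \bar t.\eta=\eta,\qquad
\mu.\eta t=\bar t=\mu.t\eta.$$
Monads in $\K$ are the demimonads with $\bar t=1$.

\subsection{Kleisli notation}
For an object $B$ of $\K$, let $\Kl_X(B)$ be the following category. Its
objects are the 1-cells $f:A\to B$, and a morphism $\rho:f\kto g$ is a 2-cell
$\rho:f\to gt$ with $g\bar t.\rho=\rho$. The identity on $f$ is $f\eta$, and
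the composite of $\rho$ with $\tau:g\kto h$ is
$\tau\bullet\rho=h\mu.\tau t.\rho$. For 2-cells $\beta:f'\to f$ and
$\alpha:k\to k':B\to B'$ in $\K$, and $\chi:k'g\kto h'$, we have
\begin{align}
(\tau\bullet\rho).\beta&=\tau\bullet(\rho.\beta),\label{eq:r1}\\
(\chi.\alpha g)\bullet k\rho&=(\chi\bullet k'\rho).\alpha f.\label{eq:r2}
\end{align}
The first holds by definition and the second by the interchange law.

\subsection{The cells}
The 2-category $\EM\dm(\K)$, which we abbreviate to $\E$, is given as follows.
\begin{enumerate}[(i)]
\item Its objects are the demimonads in $\K$.
\item A 1-cell $(f,\phi):X\to(B,s)$ consists of $f:A\to B$ and a morphism
$\phi:sf\kto f$ of $\Kl_X(B)$ with
$$\phi\bullet s\phi=\phi.\mu f,\qquad \phi.\bar sf=\phi.$$
\item A 2-cell $(f,\phi)\to(g,\psi)$ is a morphism $\rho:f\kto g$ with
$$\rho\bullet\phi=\psi\bullet s\rho,\qquad(\psi.\eta g)\bullet\rho=\rho.$$
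\end{enumerate}
On expanding $\bullet$, these become the conditions of
\cite[Theorem~5.5]{BLS}. Vertical composition is $\bullet$, with identities
$\phi.\eta f$. The identity 1-cell on $X$ is $(1_A,\bar t)$. For $\rho$ as in
(iii) and $\rho':(f',\phi')\to(g',\psi')$, horizontal composition is given by
\begin{equation}\label{eq:hor}
(f',\phi')(f,\phi)=(f'f,\;f'\phi.\phi'f),\qquad
\rho'\circ\rho=g'(\rho\bullet\phi).\rho'f.
\end{equation}

If only monads are admitted as objects, these data define $\EM^w(\K)$, which is
a 2-category for every $\K$ by \cite[Theorem~1.1]{Bohm}. So $\E$ is a
2-category too: it is obtained from $\EM^w(Q_*\K)$ by keeping those 1-cells
whose underlying 1-cell in $Q_*\K$ carries the identity idempotent, and all
2-cells between them. There is a 2-functor $I:\K\to\E$ with $IA=(A,1)$,
$If=(f,1)$ and $I\alpha=\alpha$.

When $s$ is an identity monad, (ii) and (iii) describe the idempotents of
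$\Kl_X(B)$ and their morphisms. That is,
\begin{equation}\label{eq:hom}
\E(X,IB)=Q\,\Kl_X(B).
\end{equation}
In particular $\E(IA,IB)=Q\K(A,B)$. For $\rho:(f,e)\to(g,d)$ in $\E(X,IB)$ and
$\alpha:(k,\bar k)\to(k',\bar k')$ in $\E(IB,IB')$, the formulas
\eqref{eq:hor} become
\begin{equation}\label{eq:act}
(k,\bar k)(f,e)=(kf,\;ke.\bar kf),\qquad \alpha\circ\rho=k'\rho.\alpha f.
\end{equation}
So the full sub-2-category of $\E$ on the objects $IA$ is $Q_*\K$, and the
monads on $IA$ in $\E$ are exactly the demimonads $t$ on $A$.

\begin{proposition}\label{prop:basic}
The 2-functor $I:\K\to\E$ has the following properties.
\begin{enumerate}[\rm(a)]
\item $\E$ is locally Cauchy complete, and each functor $\K(A,B)\to\E(IA,IB)$
is the Cauchy completion.
\item For each monad $t$ on $IA$, the object $X=(A,t)$ is an EM-object for
$t$, by means of $u_X=(1_A,\eta):X\to IA$ and $\kappa=\bar t$.
\item Every 1-cell $X\to IB$ is a retract of $(Ig)u_X$ for some $g:A\to B$.
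\end{enumerate}
\end{proposition}

\begin{proof}
We prove (b) for a monad $s$ on $IB$, leaving $X$ free to denote a test object.
By \eqref{eq:hom} and \eqref{eq:act}, an algebra for $\E(X,s)$ is an object
$(f,e)$ of $Q\,\Kl_X(B)$ with a morphism $\phi:(sf,se.\bar sf)\to(f,e)$ such
that
$$\phi\bullet(s\phi.\bar ssf)=\phi\bullet(se.\mu f),\qquad
\phi\bullet(se.\eta f)=e.$$
By \eqref{eq:r1} and \eqref{eq:r2}, to say that $\phi$ is such a morphism is
to say that
\begin{equation}\label{eq:norm}
e\bullet\phi=\phi,\qquad\phi\bullet se=\phi,\qquad\phi.\bar sf=\phi,
\end{equation}
and the algebra axioms then reduce to $\phi\bullet s\phi=\phi.\mu f$ and
$\phi.\eta f=e$. So $(f,\phi)$ is a 1-cell $X\to(B,s)$, and it determines $e$.
Conversely, given a 1-cell $(f,\phi)$, put $e=\phi.\eta f$. Then
\begin{align*}
e\bullet\phi&=(\phi\bullet s\phi).\eta sf=\phi.\mu f.\eta sf=\phi,\\
\phi\bullet se&=(\phi\bullet s\phi).s\eta f=\phi.\mu f.s\eta f=\phi,
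\end{align*}
and $e\bullet e=(e\bullet\phi).\eta f=e$. Thus \eqref{eq:norm} holds and we
have an algebra.

A morphism of algebras $(f,e,\phi)\to(g,d,\psi)$ is a $\rho:f\kto g$ with
$d\bullet\rho=\rho=\rho\bullet e$ and
$\rho\bullet\phi=\psi\bullet(s\rho.\bar sf)$. The last expression equals
$(\psi.\bar sg)\bullet s\rho=\psi\bullet s\rho$. The condition
$\rho\bullet e=\rho$ follows from the others, because
$$\rho\bullet e=(\rho\bullet\phi).\eta f=(\psi\bullet s\rho).\eta f
=d\bullet\rho.$$
What remains is the definition of a 2-cell. We have obtained an isomorphism
\begin{equation}\label{eq:iso}
\E(X,(B,s))\cong\E(X,IB)^{\E(X,s)}.
\end{equation}
For $X=(B,s)$ it sends the identity 1-cell to $u=(1_B,\eta)$ with the action
$\kappa=\bar s$. Moreover \eqref{eq:hor} gives
$$u(f,\phi)=(f,e),\qquad 1_u\circ\rho=(\rho\bullet\phi).\eta f=\rho,\qquad
\kappa\circ1_{(f,\phi)}=(e\bullet\phi).\bar sf=\phi.$$
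So \eqref{eq:iso} is the functor induced by $(u,\kappa)$, which proves (b).

Now (a) follows from \eqref{eq:hom} and \eqref{eq:iso}. For (c), note that
$(Ig)u_X=(g,g\eta)$ is the object $g$ of $\Kl_X(B)$ with its identity, and each
$(g,e)$ is a retract of this.
\end{proof}

From now on we use nothing about the cells of $\E$ beyond this proposition.

\section{Eilenberg-Moore objects}\label{sect:EM}

So far we have EM-objects only for monads on the objects $IA$. Call a
pseudofunctor $G:\E\to\Cat$ {\em admissible} if it preserves these; that is, if
every $Gu_X$ is monadic. Each $\E(Y,-)$ is admissible. A composite of monadic
functors need not be monadic, but the retract property makes it so in the
following case.

\begin{lemma}\label{lem:composite}
Let $G$ be admissible, and let $s$ be a monad in $\E$ on $X=(A,t)$. Then the
composite
$$\xymatrix{(GX)^{Gs}\ar[r]&GX\ar[r]^-{Gu_X}&GIA}$$
of the forgetful functor with $Gu_X$ is monadic.
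\end{lemma}

\begin{proof}
We may suppose that $G$ is a 2-functor. Write $u=u_X$. Both factors have left
adjoints and reflect isomorphisms. Consider a pair of morphisms of algebras
whose image in $GIA$ is split. As $Gu$ is monadic, the underlying pair in $GX$
extends to a coequalizer fork $\Gamma$ for which $(Gu)\Gamma$ is split.

For $n=1,2$, the 1-cell $us^n:X\to IA$ is a retract of some $(Ig)u$ by
Proposition~\ref{prop:basic}(c). Hence $(Gu)(Gs)^n\Gamma$ is a retract of the
split fork $(GIg)(Gu)\Gamma$, and is split by Lemma~\ref{lem:retract}. As $Gu$
is monadic, $(Gs)^n\Gamma$ is a coequalizer. So $\Gamma$ lifts to a coequalizer
of algebras. Its image in $GIA$ is the coequalizer $(Gu)\Gamma$, and Beck's
theorem applies.
\end{proof}

\begin{proposition}\label{prop:EM}
Every monad in $\E$ has an EM-object, and every admissible pseudofunctor is
continuous.
\end{proposition}

\begin{proof}
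Let $s$ be a monad on $X=(A,t)$, and let $\ell\dashv u=u_X$ have counit
$\varepsilon$. Then $r=us\ell$ is a monad on $IA$, with multiplication
$u\mu\ell.us\varepsilon s\ell$. For admissible $G$, which we again take to be a
2-functor, the monad induced by the composite in Lemma~\ref{lem:composite} is
$Gr$. So the comparison functor
$$\Phi_G:(GX)^{Gs}\to(GIA)^{Gr},\qquad
(x,\sigma)\mapsto\big((Gu)x,\;(Gu)\sigma.G(us\varepsilon)_x\big)$$
is an equivalence.

Let $Z=(A,r)$, with its universal $r$-algebra $(u_Z,\kappa)$. Taking
$G=\E(Z,-)$, we find a 1-cell $w:Z\to X$ and an action $\sigma:sw\to w$ for
which the $r$-algebra $(uw,\,u\sigma.us\varepsilon w)$ is isomorphic to
$(u_Z,\kappa)$. Now for any admissible $G$ the composite
$$\xymatrix@C=3.5pc{GZ\ar[r]^-{(Gw,G\sigma)}&(GX)^{Gs}\ar[r]^-{\Phi_G}&
(GIA)^{Gr}}$$
is isomorphic to the functor induced by $(Gu_Z,G\kappa)$, which is an
equivalence. Therefore its first factor is an equivalence. For the
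representables $G=\E(Y,-)$ this says that $(w,\sigma)$ is an EM-object for $s$.
For general $G$ it says that this EM-object is preserved.
\end{proof}

\section{Free completions}\label{sect:free}

We first prove the universal property for pseudofunctors into $\Catcc$. The
general case will follow by applying this to each $\L(Y,F-)$.

\subsection{Category-valued pseudofunctors}
For a pseudofunctor $M:\K\to\Catcc$, put
$$(NM)X=\Hom(\K,\Cat)\big(\E(X,I-),M\big).$$
An object $\theta$ of this category assigns to each $h:X\to IB$ an object
$\theta(h)$ of $MB$, functorially in $h$, together with coherent isomorphisms
$(Mg)\theta(h)\cong\theta((Ig)h)$. Idempotent modifications split
componentwise, so $(NM)X$ is Cauchy complete. Being a hom-category, it is
2-functorial in both $X$ and $M$, and we have a 2-functor
$$N:\Hom(\K,\Catcc)\to\Hom(\E,\Catcc).$$

\begin{lemma}\label{lem:N}
Each $NM$ is continuous.
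\end{lemma}

\begin{proof}
By Proposition~\ref{prop:EM} it suffices to show that $U=(NM)u$ is monadic,
where $u=u_X:X\to IA$. It has the left adjoint $(NM)\ell$, and is given by
$(U\theta)(k)=\theta(ku)$ for $k:IA\to IB$. Recall that every $h:X\to IB$ is a
retract of some such $ku$.

If $Um$ is invertible, then so are the components $m_{ku}$, and hence their
retracts $m_h$. Thus $U$ reflects isomorphisms.

Let $m,n:\theta\to\theta'$ be a pair whose image under $U$ is split. Then each
pair $(m_{ku},n_{ku})$ is split. Since $MB$ is Cauchy complete,
Lemma~\ref{lem:retract} shows that each pair $(m_h,n_h)$ extends to a split
fork, by $c_h:\theta'(h)\to\theta''(h)$ say. These coequalizers are functorial
in $h$ and are preserved by every $Mg$. So the constraints of $\theta'$ induce
unique isomorphisms $(Mg)\theta''(h)\cong\theta''((Ig)h)$ compatible with $c$.
They satisfy the naturality and coherence axioms, since these can be checked
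after composing with the split epimorphisms $c_h$ and their images. Thus
$(m,n,c)$ is a fork in $(NM)X$ with split components.

Any such fork is a coequalizer: factorizations exist uniquely on components,
and form a modification by the same cancellation of split epimorphisms. This
applies also to the image of $(m,n,c)$ under $U$, so $U$ is monadic by Beck's
theorem.
\end{proof}

\begin{proposition}\label{prop:cat}
Restriction along $I$ is a biequivalence
$$R:\Cts(\E,\Catcc)\to\Hom(\K,\Catcc),$$
with inverse $N$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:basic}(a), the equivalence \eqref{eq:Q} and the Yoneda
lemma, evaluation at the identity is an equivalence
$$(NM)IA\simeq\Hom(\K,\Cat)(\K(A,-),M)\simeq MA,$$
pseudonatural in $A$ and $M$. Thus $RN\simeq1$.

For continuous $G$, let $\nu_X$ be the composite
$$GX\simeq\Hom(\E,\Cat)(\E(X,-),G)\to\Hom(\K,\Cat)(\E(X,I-),GI)=(NRG)X$$
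of the Yoneda equivalence with restriction. It is pseudonatural in $X$ and $G$,
and is given by $\nu_X(x)(h)=(Gh)x$. The composite of $\nu_{IA}$ with
evaluation at the identity is $G1_{IA}\cong1$, so $\nu_{IA}$ is an equivalence.

Now let $X=(A,t)$. By pseudonaturality, $\nu_{IA}$ is an equivalence between
the monads $Gt$ and $(NRG)t$, and so induces an equivalence between their
categories of algebras. Since $G$ and $NRG$ are continuous, these categories
are equivalent to $GX$ and $(NRG)X$. Pseudonaturality with respect to $u_X$ and
$\kappa$ identifies the induced equivalence with $\nu_X$, up to isomorphism.
So each $\nu_X$ is an equivalence, and $1\simeq NR$.
\end{proof}

\subsection{The universal property}
Let $\L$ be locally Cauchy complete. For any 2-category $\A$, composing with
the Yoneda embedding of $\L$ and exchanging the two variables gives a 2-functor
$$y:\Hom(\A,\L)\to\Hom(\A,\Hom(\L\op,\Catcc))\cong
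\Hom(\L\op,\Hom(\A,\Catcc)),$$
with $(yG)(Y)=\L(Y,G-)$. By the Yoneda lemma, $y$ is an equivalence on
hom-categories, and $H$ is equivalent to some $yG$ just when $H(-)(X)$ is
equivalent to a representable for each object $X$ of $\A$.

\begin{theorem}\label{thm:main}
For any 2-category $\K$, the 2-category $\EM\dm(\K)$ is locally Cauchy complete
and has EM-objects. If $\L$ is any locally Cauchy complete 2-category with
EM-objects, then restriction along $I$ is a biequivalence
$$\Cts(\EM\dm(\K),\L)\to\Hom(\K,\L).$$
In other words, $\EM\dm(\K)$ is the free $\Catcc$-category with
demi-EM-objects on $\K$.
\end{theorem}

\begin{proof}
The first sentence is contained in Propositions~\ref{prop:basic}
and~\ref{prop:EM}. For the second, consider the commutative square
$$\xymatrix{
\Cts(\E,\L)\ar[r]^-y\ar[d]&\Hom(\L\op,\Cts(\E,\Catcc))\ar[d]^{\Hom(\L\op,R)}\\
\Hom(\K,\L)\ar[r]_-y&\Hom(\L\op,\Hom(\K,\Catcc)).}$$
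The right side is a biequivalence by Proposition~\ref{prop:cat}, and the
horizontal arrows are equivalences on hom-categories. So the left side is an
equivalence on hom-categories.

Given $F:\K\to\L$, choose $H:\L\op\to\Cts(\E,\Catcc)$ with $RH\simeq yF$, and
let $X=(A,t)$. Then $H(-)(IA)\simeq\L(-,FA)$, and by the Yoneda lemma the monad
$H(-)(t)$ corresponds to a monad $t'$ on $FA$. Let $Z$ be an EM-object for $t'$
in $\L$. Since each $H(Y)$ is continuous, there are equivalences
$$H(Y)(X)\simeq\big(H(Y)(IA)\big)^{H(Y)(t)}\simeq\L(Y,FA)^{\L(Y,t')}
\simeq\L(Y,Z),$$
pseudonatural in $Y$. Hence $H\simeq yG$ for some $G:\E\to\L$. This $G$ is
continuous because each $\L(Y,G-)\simeq H(Y)$ is. Finally
$y(GI)\simeq RH\simeq yF$, and so $GI\simeq F$.
\end{proof}

When idempotent 2-cells already split in $\K$, genuine monads suffice.

\begin{corollary}\label{cor:w}
If $\K$ is locally Cauchy complete, then Theorem~\ref{thm:main} holds with
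$\EM^w(\K)$ in place of $\EM\dm(\K)$.
\end{corollary}

\begin{proof}
Since $\K\to Q_*\K$ is an equivalence on hom-categories, every monad $t$ on
$IA$ is isomorphic to the image of a monad $t'$ in $\K$. By
Proposition~\ref{prop:basic}(b), $(A,t)$ and $(A,t')$ are EM-objects for
isomorphic monads, and so are equivalent. Thus the full inclusion
$\EM^w(\K)\to\EM\dm(\K)$, through which $I$ factors, is a biequivalence.
\end{proof}

Kleisli objects in $\L$ are EM-objects in $\L\op$, and reversing 1-cells does
not affect local Cauchy completeness. Applying the last two results to $\K\op$
therefore gives the remaining statements of \cite{BLS}.

\begin{corollary}
For any 2-category $\K$, the free locally Cauchy complete 2-category with
bicategorical Kleisli objects on $\K$ is $\KL\dm(\K)=\EM\dm(\K\op)\op$. If $\K$
is locally Cauchy complete, this may be replaced by its full sub-2-category of
monads. \qed
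\end{corollary}

\begin{remark}
The proof also gives a way to recognize the completion. Let $I:\K\to\E$ be any
2-functor into a locally Cauchy complete 2-category which is a Cauchy
completion on each hom-category. Suppose that each monad on an object $IA$ has
an EM-object $u:X\to IA$ for which every 1-cell $X\to IB$ is a retract of some
$(Ig)u$, and that every object of $\E$ occurs as such an $X$. These are the
only properties used in Section~\ref{sect:EM} and in the proof of
Theorem~\ref{thm:main}, so $I$ has the universal property stated there.
\end{remark}

\end{document}
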